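\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}

\title{On Hilbert's 17th problem \\ for groups of polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve Hilbert's 17th problem for group algebras of groups of polynomial growth. All positive elements of such an algebra are sums of hermitian squares of fractions if and only if the group is virtually abelian. The counterexample lives in the discrete Heisenberg group. It is the sum of a cube and a hermitian square, and none of its odd powers is a sum of hermitian squares of fractions. The obstruction is that the norm of the almost Mathieu operator is generically transcendental over the parameters of the operator. We also obtain counterexamples in generic irrational rotation algebras, and counterexamples with integer coefficients in a higher Heisenberg group.
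\end{abstract}

\maketitle

\section{Introduction}

Artin's solution of Hilbert's 17th problem \cite{Artin} says that nonnegativity of a polynomial can always be certified by an identity: the polynomial is a sum of squares of rational functions. A basic task of noncommutative real algebraic geometry is to find out which algebras with involution obey the same principle. We do this for group algebras of groups of polynomial growth, and show that the principle fails as soon as the group is not virtually abelian. The failure is not tied to one particular shape of certificate. We construct a positive element that stops being positive when a suitable field embedding is applied to its coefficients, whereas algebraic identities survive such embeddings. Let us fix the terminology and recall what was known.

The group algebra $\C[\Gamma]$ of a group $\Gamma$ carries the involution $(\sum c_g g)^*=\sum \overline{c_g}\,g^{-1}$. An element $a=a^*$ is \emph{positive} if $\pi(a)\geq 0$ for every unitary representation $\pi$ of $\Gamma$. It is enough to check this for irreducible $\pi$. We write $\Sigma(\Gamma)$ for the cone of \emph{sums of hermitian squares} $b_1^*b_1+\dots+b_r^*b_r$, and we call $c\in\C[\Gamma]$ \emph{regular} if it is not a left or right zero divisor. Hilbert's 17th problem for $\Gamma$ is the following question.

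\begin{problem}\label{prob}
Is there, for every positive $a\in\C[\Gamma]$, a regular $c\in\C[\Gamma]$ with $c^*ac\in\Sigma(\Gamma)$?
\end{problem}

If $\Gamma$ is finitely generated, torsion-free and nilpotent, then $\C[\Gamma]$ is an Ore domain. The condition then says that $a$ is a sum of hermitian squares in the division ring of fractions. Schm\"udgen \cite{Schm} asked for noncommutative versions of Artin's theorem of this kind, explicitly for Weyl algebras and enveloping algebras. Problem \ref{prob} is the counterpart for discrete groups, and it is the only version that we treat.

For $\Gamma=\Z^n$ the answer is yes by Artin's theorem. Scheiderer showed that one can take $c=1$ when $n\leq 2$, but not when $n\geq 3$ \cite{Sch1,Sch2}. For free groups no denominator is needed either \cite{McC,NT}. Savchuk and Schm\"udgen \cite{SS} extended Artin's theorem to crossed products by finite groups, and Vol\v{c}i\v{c} \cite{Vol} proved it for free skew fields. On the negative side, Klep and Unger \cite{KU} disproved the Procesi--Schacher version of the problem for central simple algebras. Mehta, Slofstra and Zhao \cite{MSZ} showed that positivity is undecidable in tensor products of free algebras. To our knowledge, Problem \ref{prob} had not been decided for any nonabelian torsion-free nilpotent group.

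By Gromov's theorem, a finitely generated group has polynomial growth if and only if it is virtually nilpotent. For these groups we give a complete answer.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a finitely generated virtually nilpotent group. Problem \ref{prob} has an affirmative answer for $\Gamma$ if and only if $\Gamma$ is virtually abelian.
\end{theorem}

The affirmative half follows from Artin's theorem by an averaging argument as in \cite{SS}. The new half comes from the \emph{discrete Heisenberg group}
\[
H\ =\ \langle u,v,z \mid uv=zvu,\ zu=uz,\ zv=vz\rangle .
\]
Fix a transcendental number $\lambda\in(0,1)$ and put
\begin{equation}\label{eq:h}
h\ =\ u+u^{-1}+\lambda(v+v^{-1}),\qquad E(\theta)\ =\ \sup_{\pi(z)=e^{i\theta}}\ \max\spec\pi(h).
\end{equation}
The supremum is over unitary representations of $H$ in which $z$ acts as the scalar $e^{i\theta}$. The number $E(\theta)$ is the top of the spectrum of the almost Mathieu operator with frequency $\theta$, maximized over its phase. Our counterexample is
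\begin{equation}\label{eq:a}
a_\theta\ =\ \bigl(E(\theta)-h\bigr)^3+400\,(z-e^{i\theta})^*(z-e^{i\theta}).
\end{equation}
It has the shape of Stengle's polynomial \cite{Sten}, a cube plus a square, no odd power of which is a sum of squares of polynomials. In our case even denominators do not help.

\begin{theorem}\label{thm:heis}
The element $a_\theta$ is positive for every $\theta\in\R$. There is a dense $G_\delta$ set $\Theta\subset\R$ with the following property. If $\theta\in\Theta$ and $\Gamma$ is an amenable group containing $H$, then $c^*a_\theta^k\,c\notin\Sigma(\Gamma)$ for every regular $c\in\C[\Gamma]$ and every odd $k\geq1$.
\end{theorem}

The same argument applies to the \emph{rotation algebra} $\mathcal A_\theta=\C[H]/(z-e^{i\theta})$.

\begin{corollary}\label{cor:rot}
For $\theta\in\Theta$, the element $E(\theta)-h$ is positive in every $*$-representation of $\mathcal A_\theta$. However, there is no nonzero $c\in\mathcal A_\theta$ for which $c^*(E(\theta)-h)c$ is a sum of hermitian squares.
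\end{corollary}

The coefficients of \eqref{eq:a} are transcendental. In Section \ref{sec:integer} we remove this feature at the cost of enlarging the group. Let $H_d$ be generated by $u_1,v_1,\dots,u_d,v_d,z$, where $u_jv_j=zv_ju_j$ and all other pairs of generators commute.

\begin{theorem}\label{thm:integer}
There are $d\geq1$ and a positive element $a\in\Z[H_d]$ such that $c^*a^kc\notin\Sigma(H_d)$ for every nonzero $c\in\C[H_d]$ and every odd $k\geq1$.
\end{theorem}

\section{Preliminaries}

This section contains two lemmas on certificates and one on power series.

\subsection{Denominators}

Recall that if $\Gamma$ is amenable, an element that is positive in the left regular representation on $\ell^2(\Gamma)$ is positive in every unitary representation. This is the Hulanicki--Reiter theorem, see \cite[Appendix G]{BHV}. The first assertion below is due to Elek \cite{Elek}. We include the short proof.

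\begin{lemma}\label{lem:dense}
Let $\Gamma$ be amenable and let $c\in\C[\Gamma]$ be regular. Then left multiplication by $c$ has dense range in $\ell^2(\Gamma)$. Consequently, if $a=a^*$ and $c^*a^kc\in\Sigma(\Gamma)$ for an odd $k$, then $a\geq0$ on $\ell^2(\Gamma)$.
\end{lemma}

\begin{proof}
Let $P$ be the orthogonal projection onto the closure of $c\,\ell^2(\Gamma)$. It commutes with right translations, so all its diagonal entries $\langle P\delta_g,\delta_g\rangle$ have the same value $\tau\leq1$. Let $S$ be the support of $c$ and let $F\subset\Gamma$ be finite. The space $c\,\ell^2(F)$ has dimension $|F|$. It lies both in $\ell^2(SF)$ and in the range of $P$. Taking the trace of the compression of $P$ to $\ell^2(SF)$ gives $\tau\,|SF|\geq|F|$. Along F\o lner sets we obtain $\tau=1$, that is, $P=1$.

If $c^*a^kc\in\Sigma(\Gamma)$, then $\langle a^k\xi,\xi\rangle\geq0$ for all $\xi$ in the range of $c$, and hence for all $\xi$. Since $k$ is odd, $a\geq0$.
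\end{proof}

\subsection{Moving a transcendental coefficient}

\begin{lemma}\label{lem:move}
Let $L_0\subset L$ be finitely generated subfields of $\R$, and let $E\in L$ be transcendental over $L_0$. Then there is a field embedding $\sigma:L\to\R$ that fixes $L_0$ pointwise and satisfies $\sigma(E)<E$.
\end{lemma}

\begin{proof}
Choose a transcendence basis $t_1=E,t_2,\dots,t_r$ of $L$ over $L_0$, and write $L=L_0(t_1,\dots,t_r,\gamma)$. The number $\gamma$ is a simple real root of its minimal polynomial $p(t_1,\dots,t_r;Y)$. Since $L_0$ is countable, there are tuples $(t_1',\dots,t_r')\in\R^r$ arbitrarily close to $(t_1,\dots,t_r)$ that are algebraically independent over $L_0$ and have $t_1'<t_1$. If the tuple is close enough, then $p(t_1',\dots,t_r';Y)$ has a real root $\gamma'$. Set $\sigma(t_j)=t_j'$ and $\sigma(\gamma)=\gamma'$.
\end{proof}

\begin{remark}\label{rem:sigma}
Setting $\sigma(i)=i$ and acting on coefficients, we extend $\sigma$ to a ring homomorphism $L(i)[\Gamma]\to\C[\Gamma]$ that commutes with the involution. It maps regular elements to regular elements. Indeed, let $K\subset\C$ be a subfield. Expanding coefficients in a basis of $\C$ over $K$ shows that an element of $K[\Gamma]$ is regular in $K[\Gamma]$ if and only if it is regular in $\C[\Gamma]$. Apply this to $K=L(i)$ and to $K=\sigma(L(i))$.
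\end{remark}

\subsection{Algebraic power series}

We need Eisenstein's classical theorem over a function field.

\begin{lemma}\label{lem:eis}
Let $e=\sum_j e_jt^j\in\Q(Z)[[t]]$ be algebraic over $\Q(Z,t)$. Then the poles of all the $e_j$ lie in one finite subset of $\C$.
\end{lemma}

\begin{proof}
Take a nonzero $P\in\Q[Z,t][Y]$ of least degree in $Y$ with $P(e)=0$. Then $P'(e)=Nt^s+O(t^{s+1})$ for some $s\geq 0$ and some nonzero $N\in\Q(Z)$. For $j>s$ put $e_{<j}=e_0+\dots+e_{j-1}t^{j-1}$. Taylor's formula gives
\[
0\ =\ P(e)\ =\ P(e_{<j})+Ne_j\,t^{j+s}+O(t^{j+s+1}).
\]
So $Ne_j\in\Q[Z,e_0,\dots,e_{j-1}]$. By induction, every $e_j$ lies in $\Q[Z,e_0,\dots,e_s,1/N]$.
\end{proof}

\section{The Heisenberg group}\label{sec:heis}

We now prove Theorem \ref{thm:heis}. Two properties of the function $E$ are needed. It is regular enough to make $a_\theta$ positive, and it is not algebraic on any interval.

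\subsection{Positivity}

For $\theta,\varphi\in\R$, let $H$ act on $\ell^2(\Z)$ by $(u\psi)(n)=e^{i(n\theta+\varphi)}\psi(n)$ and $(v\psi)(n)=\psi(n-1)$. Then $z$ acts as $e^{i\theta}$, and $h$ acts as
\[
(J_{\theta,\varphi}\psi)(n)\ =\ 2\cos(n\theta+\varphi)\,\psi(n)+\lambda\bigl(\psi(n-1)+\psi(n+1)\bigr).
\]
The following fact is standard.

\begin{lemma}\label{lem:J}
We have $E(\theta)=\sup_\varphi\max\spec J_{\theta,\varphi}$.
\end{lemma}

\begin{proof}
The inequality $\geq$ is clear. Let $\pi$ be a representation on $\mathcal H$ with $\pi(z)=e^{i\theta}$, and let $S$ be the shift on $\ell^2(\Z)$. Define $\pi'$ on $\mathcal H\otimes\ell^2(\Z)$ by $\pi'(u)=\pi(u)\otimes1$ and $\pi'(v)=\pi(v)\otimes S$. Since $S$ has almost invariant unit vectors, $\max\spec\pi(h)\leq\max\spec\pi'(h)$. Conjugation by $\bigoplus_n\pi(v)^n$ turns $\pi'(v)$ into $1\otimes S$ and $\pi'(u)$ into $\bigoplus_n e^{in\theta}\pi(u)$. By the spectral theorem for $\pi(u)$, the operator $\pi'(h)$ is therefore a direct integral of operators $J_{\theta,\varphi}$.
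\end{proof}

Bellissard \cite{Bel} proved that $E$ is Lipschitz continuous. The following weaker estimate is elementary, and it is what the cube in \eqref{eq:a} requires.

\begin{lemma}\label{lem:holder}
For all $\theta,\theta'\in\R$ we have $|E(\theta')-E(\theta)|\leq5\,|\theta'-\theta|^{2/3}$.
\end{lemma}

\begin{proof}
Let $\delta=\theta'-\theta\neq0$ and $L=\lceil|\delta|^{-1/3}\rceil$. Put $\chi(n)=L^{-1/2}\cos\frac{\pi n}{2L}$ for $|n|<L$, and $\chi(n)=0$ otherwise. Then
\[
\sum_n\chi(n)^2=1,\qquad \sum_n\chi(n)\chi(n+1)=\cos\frac{\pi}{2L}.
\]
For a finitely supported unit vector $\psi$, set $\psi_m(n)=\chi(n-m)\psi(n)$. Then $\sum_m\|\psi_m\|^2=1$, and
\[
\langle J_{\theta',\varphi}\psi,\psi\rangle\ =\ \sum_m\langle J_{\theta',\varphi}\psi_m,\psi_m\rangle+\lambda\Bigl(1-\cos\frac{\pi}{2L}\Bigr)\langle(S+S^*)\psi,\psi\rangle .
\]
The last term is at most $\pi^2/(4L^2)$. On the support of $\psi_m$, the diagonal entries of $J_{\theta',\varphi}$ and of $J_{\theta,\varphi+m\delta}$ differ by at most $2(L-1)|\delta|$. Lemma \ref{lem:J} now gives
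\[
E(\theta')\ \leq\ E(\theta)+2(L-1)|\delta|+\frac{\pi^2}{4L^2}\ \leq\ E(\theta)+5|\delta|^{2/3}.
\]
Exchanging $\theta$ and $\theta'$ finishes the proof.
\end{proof}

\begin{proposition}\label{prop:pos}
The element $a_\theta$ is positive for every $\theta$.
\end{proposition}

\begin{proof}
In an irreducible representation, $z$ acts as a scalar $e^{i\theta'}$, and we may assume that $|\theta'-\theta|\leq\pi$. By Lemma \ref{lem:holder}, the image of $E(\theta)-h$ has spectrum in $[-5|\theta'-\theta|^{2/3},\infty)$. So its cube is at least $-125|\theta'-\theta|^2$. On the other hand,
\[
400\,|e^{i\theta'}-e^{i\theta}|^2\ \geq\ \frac{1600}{\pi^2}\,|\theta'-\theta|^2\ \geq\ 125\,|\theta'-\theta|^2. \qedhere
\]
\end{proof}

\subsection{Roots of unity}

Let $q$ be an odd prime, and let $\omega=e^{i\theta}$ be a primitive $q$-th root of unity. On $\ell^2(\Z/q\Z)$ consider the diagonal matrix $D=\mathrm{diag}(\omega^n)$, the cyclic shift $S$, and the real symmetric matrices
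\[
M_\omega(t)\ =\ D+D^{-1}+t(S+S^{-1}),\qquad t\geq0.
\]
Denote the largest eigenvalue of $M_\omega(t)$ by $\mu_\omega(t)$. It is simple for $t>0$ by the Perron--Frobenius theorem, and for $t=0$ by inspection. Hence $\mu_\omega$ is real analytic on a neighborhood of $[0,\infty)$. It is also algebraic over $\overline{\Q}(t)$. The next lemma rests on Chambers' formula \cite{Cham}, whose proof we recall.

\begin{lemma}\label{lem:chambers}
We have $E(\theta)=\mu_\omega(\lambda)$.
\end{lemma}

\begin{proof}
In an irreducible representation with $z=\omega$, the elements $u^q$ and $v^q$ act as scalars. Applying the powers of $v$ to an eigenvector of $u$, we see that the representation has the form $u=\alpha D$, $v=\beta S$ with $|\alpha|=|\beta|=1$.

Let $p_{\alpha,\beta}(Y)$ be the characteristic polynomial of $h$ in this representation. As a Laurent polynomial in $\alpha$ and $\beta$, it involves only monomials $\alpha^j\beta^l$ with $|j|+|l|\leq q$. Conjugating by $S$ and by $D$ shows that it is invariant under $\alpha\mapsto\omega\alpha$ and under $\beta\mapsto\omega\beta$. So only $1,\alpha^{\pm q},\beta^{\pm q}$ occur. Since $\det(-D^{\pm1})=\det(-S^{\pm1})=-1$, we get
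\[
p_{\alpha,\beta}(Y)\ =\ p_{1,1}(Y)+(2-\alpha^q-\alpha^{-q})+\lambda^q(2-\beta^q-\beta^{-q}).
\]
Thus $p_{\alpha,\beta}(Y)\geq p_{1,1}(Y)>0$ for all $Y>\mu_\omega(\lambda)$.
\end{proof}

As $q$ grows, the Taylor series of the functions $\mu_\omega$ are governed by a single formal series. Put $d_n=2-Z^n-Z^{-n}$. Define $\psi_n\in\Q(Z)[[t]]$ for $n\geq0$ by
\begin{equation}\label{eq:rec}
\psi_0=1,\qquad d_n\psi_n\ =\ t\,(\psi_{n-1}+\psi_{n+1}-2\psi_1\psi_n)\quad(n\geq1).
\end{equation}
Writing $\psi_n=\sum_j\psi_{n,j}t^j$, this means that for $n\geq1$ we have $\psi_{n,0}=0$ and
\begin{equation}\label{eq:coef}
\psi_{n,j}\ =\ \frac1{d_n}\Bigl(\psi_{n-1,j-1}+\psi_{n+1,j-1}-2\sum_{r+s=j-1}\psi_{1,r}\psi_{n,s}\Bigr)\quad(j\geq1).
\end{equation}
These formulas determine all the coefficients. Finally, let
\[
e\ =\ \sum_je_jt^j\ =\ 2+2t\psi_1 .
\]

\begin{lemma}\label{lem:series}
The series $e$ has the following properties.
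\begin{enumerate}
\item[(a)] For every $m\geq2$, the coefficient $e_{2m}$ has a pole at each primitive $m$-th root of unity.
\item[(b)] For $j<q$, the coefficient $e_j$ is regular at $\omega$, and $e_j(\omega)$ is the coefficient of $t^j$ in the Taylor series of $\mu_\omega$ at $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A_m=\Q[1/d_1,\dots,1/d_m]$. Induction on $j$ in \eqref{eq:coef} shows that
\[
\psi_{n,j}=0\ \text{ if } j<n,\qquad \psi_{n,n}=\frac1{d_1\cdots d_n},\qquad \psi_{n,j}\in A_m\ \text{ if } n+j\leq2m+1 .
\]
For the last claim, note that a nonzero $\psi_{n,j}$ with $n+j\leq 2m+1$ has $n\leq m$.

Now let $1\leq n<m$ and $j=2m-n$. Apart from $\psi_{n+1,j-1}$, each coefficient on the right of \eqref{eq:coef} has index sum at most $2m-1$, and so lies in $A_{m-1}$. Hence $\psi_{n,2m-n}-\psi_{n+1,2m-n-1}/d_n\in A_{m-1}$. Combining these relations for $n=1,\dots,m-1$ gives
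\[
e_{2m}\ =\ 2\psi_{1,2m-1}\ \in\ \frac{2}{d_1^2\cdots d_{m-1}^2\,d_m}+A_{m-1}.
\]
At a primitive $m$-th root of unity, $d_m$ vanishes and $d_1,\dots,d_{m-1}$ do not. This proves (a).

For (b), take the eigenvector of $M_\omega(t)$ for $\mu_\omega(t)$, normalized by $x_0=1$, and regard it as a $q$-periodic sequence $(x_n)$. It is analytic near $t=0$. Since the eigenvalue is simple, $x_{-n}=x_n$. The eigenvalue equation at $n=0$ reads $\mu_\omega=2+2tx_1$. For $1\leq n<q$ it then becomes \eqref{eq:rec} with $Z=\omega$, and here $d_n(\omega)\neq0$. By induction on $j$ in \eqref{eq:coef}, the coefficient of $t^j$ in $x_n$ equals $\psi_{n,j}(\omega)$ whenever $n+j<q$. The case $n=1$ gives (b).
\end{proof}

\subsection{Transcendence}

\begin{proposition}\label{prop:trans}
There is a dense $G_\delta$ set $\Theta\subset\R$ such that $E(\theta)$ is transcendental over $\Q(\lambda,e^{i\theta})$ for every $\theta\in\Theta$.
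\end{proposition}

\begin{proof}
For a nonzero $P\in\Q[Z,t,Y]$, the set
\[
S_P\ =\ \{\theta\in\R\,:\,P(e^{i\theta},\lambda,E(\theta))=0\}
\]
is closed by Lemma \ref{lem:holder}. Let $\Theta$ be the complement of the union of these countably many sets. By Baire's theorem it suffices to show that no $S_P$ contains an interval.

Suppose that $S_P$ contains an interval. For every sufficiently large prime $q$, it then contains a point $\theta$ for which $\omega=e^{i\theta}$ is a primitive $q$-th root of unity. The analytic function $g(t)=P(\omega,t,\mu_\omega(t))$ is algebraic over $\overline{\Q}(t)$, and $g(\lambda)=0$ by Lemma \ref{lem:chambers}. If $g$ were not identically zero, it would satisfy an equation $\sum_l c_l(t)g(t)^l=0$ with $c_l\in\overline{\Q}[t]$ and $c_0\neq0$. This would give $c_0(\lambda)=0$, which is impossible because $\lambda$ is transcendental. So $g=0$.

Fix $j$, and let $r_j\in\Q(Z)$ be the coefficient of $t^j$ in $P(Z,t,e)$. By Lemma \ref{lem:series}(b), $r_j$ vanishes at some primitive $q$-th root of unity for every sufficiently large prime $q$. Therefore $r_j=0$. Thus $P(Z,t,e)=0$, and $e$ is algebraic over $\Q(Z,t)$. Lemma \ref{lem:eis} now contradicts Lemma \ref{lem:series}(a).
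\end{proof}

\subsection{Nonexistence of certificates}

\begin{proof}[Proof of Theorem \ref{thm:heis}]
Positivity is Proposition \ref{prop:pos}. Let $\Theta$ be as in Proposition \ref{prop:trans}, let $\theta\in\Theta$, and write $E=E(\theta)$. Suppose that
\[
c^*a_\theta^k\,c\ =\ b_1^*b_1+\dots+b_r^*b_r
\]
in $\C[\Gamma]$, with $c$ regular and $k$ odd. Put $L_0=\Q(\lambda,\cos\theta,\sin\theta)$. Let $L$ be generated over $L_0$ by $E$ and by the real and imaginary parts of the coefficients of $c,b_1,\dots,b_r$. Since $L_0(i)$ is algebraic over $\Q(\lambda,e^{i\theta})$, the number $E$ is transcendental over $L_0$.

Apply the embedding $\sigma$ of Lemma \ref{lem:move} to the identity. By Remark \ref{rem:sigma}, the element $\sigma(c)$ is regular and $\sigma(c)^*\sigma(a_\theta)^k\sigma(c)\in\Sigma(\Gamma)$, where
\[
\sigma(a_\theta)\ =\ \bigl(\sigma(E)-h\bigr)^3+400\,(z-e^{i\theta})^*(z-e^{i\theta}).
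\]
By Lemma \ref{lem:dense}, $\sigma(a_\theta)\geq0$ on $\ell^2(\Gamma)$, and in particular on $\ell^2(H)$. As $H$ is amenable, $\sigma(a_\theta)$ is positive in every unitary representation of $H$. In a representation $\pi$ with $\pi(z)=e^{i\theta}$, this says that $(\sigma(E)-\pi(h))^3\geq0$, that is, $\pi(h)\leq\sigma(E)$. By \eqref{eq:h} we get $E\leq\sigma(E)$, contrary to the choice of $\sigma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rot}]
Positivity holds by the definition of $E(\theta)$. The algebra $\mathcal A_\theta$ is a domain with basis $v^nu^m$, $(n,m)\in\Z^2$. Declare this basis orthonormal, and let $\mathcal A_\theta$ act on the completion by left multiplication. Right multiplications by basis elements are unitary and permute the basis up to scalars. So the proof of Lemma \ref{lem:dense} shows that every nonzero element has dense range.

As above, a certificate would now give a number $\sigma(E)<E(\theta)$ with $h\leq\sigma(E)$ in this representation. The Fourier transform in $m$ turns $h$ into the direct integral of $J_{\theta,\varphi}$ over $\varphi\in[0,2\pi]$. Since $J_{\theta,\varphi}$ is norm continuous in $\varphi$, Lemma \ref{lem:J} shows that the top of the spectrum of this integral is $E(\theta)$. This is a contradiction.
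\end{proof}

\section{Virtually nilpotent groups}

We first treat the virtually abelian case, by the conditional expectation method of \cite{SS}.

\begin{proposition}\label{prop:va}
Let $\Gamma$ be finitely generated and virtually abelian. For every positive $a\in\C[\Gamma]$ there is a central regular element $c$ with $c^*ac\in\Sigma(\Gamma)$.
\end{proposition}

\begin{proof}
Let $N\cong\Z^n$ be a normal subgroup of finite index, with coset representatives $g_1=1,g_2,\dots,g_m$. Let $C$ be the set of nonzero self-adjoint elements of $\C[N]$ that are central in $\C[\Gamma]$. These elements are regular, because $\C[\Gamma]$ is free over the domain $\C[N]$. Each nonzero $f\in\C[N]$ divides $\prod_j g_jf^*fg_j^{-1}\in C$. So $K=C^{-1}\C[N]$ is the field of fractions of $\C[N]$, and $C^{-1}\C[\Gamma]=\bigoplus_jg_jK$. Let $\Phi$ be the projection onto the summand $K$. Then $x=\sum_jg_j\Phi(g_j^{-1}x)$ for every $x$.

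Consider the hermitian matrix $M_{jl}=\Phi(g_j^{-1}ag_l)$. Its value at a unitary character of $N$ is the matrix of $a$ in the induced representation, so this value is positive semidefinite. Diagonalize $M$ by a congruence over $K$. The diagonal entries are real rational functions on the torus $(S^1)^n$, and they are nonnegative wherever they are defined. The real torus is a rational variety, so by Artin's theorem these entries are sums of squares. Hence $M_{jl}=\sum_sw_{sj}w_{sl}^*$ for finitely many $w_{sj}\in K$. With $b_s=\sum_jg_jw_{sj}$ we obtain
\[
\sum_sb_sb_s^*\ =\ \sum_{j,l}g_j\,\Phi(g_j^{-1}ag_l)\,g_l^{-1}\ =\ \sum_l ag_lg_l^{-1}\ =\ m\,a .
\]
Now take for $c\in C$ a common denominator of the $b_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
One direction is Proposition \ref{prop:va}. Suppose that $\Gamma$ is not virtually abelian. It has a torsion-free nilpotent subgroup $G$ of finite index, and $G$ is not abelian. Choose a noncentral element $u$ in the second center of $G$, and an element $v\in G$ that does not commute with $u$. Then $z=uvu^{-1}v^{-1}$ is central in $G$ and has infinite order. The resulting homomorphism $H\to G$ is injective, because every nontrivial normal subgroup of $H$ meets the center $\langle z\rangle$ nontrivially. The group $\Gamma$ is amenable, and positive elements of $\C[H]$ remain positive in $\C[\Gamma]$. So Theorem \ref{thm:heis} applies.
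\end{proof}

\section{Integer coefficients}\label{sec:integer}

To prove Theorem \ref{thm:integer} we encode Diophantine equations in the bottom of the spectrum of
\[
\Delta\ =\ 4-u-u^{-1}-v-v^{-1}\ \in\ \Z[H].
\]
Hilbert's tenth problem was used in a similar way by Hatami and Norine \cite{HN}, to refute an analogue of Artin's theorem for graph densities.

\subsection{Landau levels}

For $0<|\theta|\leq\pi$, let $X_\theta\subset[0,\infty)$ be the spectrum of $\Delta/|\theta|$ in the enveloping $C^*$-algebra of $\mathcal A_\theta$. It is well known that $X_\theta$ approaches the set $\mathcal O=\{1,3,5,\dots\}$ as $\theta\to0$, see \cite{HS}. We need an error bound that is polynomial in the level.

\begin{lemma}\label{lem:landau}
There is an absolute constant $C$ such that $\dist(x,\mathcal O)\leq C|\theta|^{1/4}(1+x)^2$ for all $x\in X_\theta$. Moreover, $\dist(o,X_\theta)\to0$ as $\theta\to0+$, for every $o\in\mathcal O$.
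\end{lemma}

\begin{proof}
Exchanging $u$ and $v$, we may assume that $\theta>0$. Let $x\in X_\theta$. There is a representation with $z=e^{i\theta}$ and a unit vector $\psi$ with $\Delta\psi=\theta x\psi$. Put $U=u-1$, $V=v-1$ and $\rho=\theta(1+x)$. The operators $U$ and $V$ are normal, and
\[
\Delta=U^*U+V^*V,\qquad U^*=-U-U^*U,\qquad V^*=-V-V^*V .
\]
The relation $uv=e^{i\theta}vu$ gives $[U,V]=(e^{i\theta}-1)vu$ and
\[
[\Delta,U]=i\theta\,u(V-V^*)+O(\theta^2),\qquad [\Delta,V]=-i\theta\,v(U-U^*)+O(\theta^2).
\]
Here and below the implied constants are absolute. For $W,W'\in\{U,V\}$ we have $\|W\psi\|\leq\rho^{1/2}$, and therefore
\[
\|W'W\psi\|^2\ \leq\ \langle\Delta W\psi,W\psi\rangle\ =\ \theta x\|W\psi\|^2+\langle[\Delta,W]\psi,W\psi\rangle\ =\ O(\rho^2).
\]
It follows that $[\Delta,U]\psi=2i\theta V\psi+O(\theta\rho)$ and $[\Delta,V]\psi=-2i\theta U\psi+O(\theta\rho)$. For $A=U-iV$ we also have $A^*A=\Delta+i[U,V]+i(U^*UV-V^*VU)$. Thus
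\begin{equation}\label{eq:ladder}
\|A\psi\|^2=\theta(x-1)+O(\rho^{3/2}),\qquad \bigl\|\bigl(\Delta/\theta-(x-2)\bigr)A\psi\bigr\|=O(\rho).
\end{equation}

Fix $x_0\in X_\theta$ and put $\eta=C_1\theta^{1/2}(1+x_0)^{3/2}$, with a large absolute constant $C_1$. For $x\leq x_0$, the two error terms in \eqref{eq:ladder} are at most $\theta\eta$ and $\theta^{1/2}\eta$, respectively. We claim that $\dist(x_0,\mathcal O)\leq(x_0+2)\sqrt\eta$, which implies the first assertion. The claim is trivial if $\eta>1$, so let $\eta\leq1$.

Let $x\in X_\theta$ with $x\leq x_0$. By \eqref{eq:ladder}, $x\geq1-\eta$. If $x>1+2\sqrt\eta$, then $\|A\psi\|^2\geq\theta\sqrt\eta$. In that case there is an $x'\in X_\theta$ with $|x'-(x-2)|\leq\eta^{3/4}\leq\sqrt\eta$, and so $x'\leq x-1$. Starting from $x_0$, after at most $x_0$ such steps we reach a point within $2\sqrt\eta$ of $1$. This proves the claim.

For the second assertion, let $H$ act on $L^2(\R)$ by $(uf)(s)=e^{i\sqrt\theta s}f(s)$ and $(vf)(s)=f(s-\sqrt\theta)$. For a Schwartz function $f$, we have $\Delta f/\theta\to s^2f-f''$ in $L^2(\R)$ as $\theta\to0+$. Take for $f$ the Hermite function with eigenvalue $o$.
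\end{proof}

\subsection{Diophantine equations}

In $\Z[H_d]$ put $\tau=2-z-z^{-1}$ and $\Delta_j=4-u_j-u_j^{-1}-v_j-v_j^{-1}$. These self-adjoint elements commute. Let $Q\in\Z[y_1,\dots,y_d]$ have degree $D\geq1$, let $m=16D+8$, and let $K\in\N$. Define
\[
a_{Q,K}\ =\ \tau^m\Bigl(2\,Q\bigl(\Delta_1^2/\tau,\dots,\Delta_d^2/\tau\bigr)^2-1\Bigr)+K\tau\bigl(\tau+\Delta_1^2+\dots+\Delta_d^2\bigr)^m .
\]
Since $m>2D$, this is a polynomial in $\tau,\Delta_1,\dots,\Delta_d$ with integer coefficients, and it is divisible by $\tau$.

\begin{proposition}\label{prop:dioph}
The element $a_{Q,K}$ is positive for some $K$ if and only if $Q(o_1^2,\dots,o_d^2)\neq0$ for all $o_1,\dots,o_d\in\mathcal O$.
\end{proposition}

\begin{proof}
Consider a representation with $z=e^{i\theta}$, where $|\theta|\leq\pi$, so that $\tau=4\sin^2(\theta/2)$. If $\theta=0$, then $a_{Q,K}$ acts as zero. Otherwise, the joint spectrum of the operators $\Delta_j/|\theta|$ lies in $X_\theta^d$. Every point of $X_\theta^d$ occurs in a tensor product of representations of $H$. So $a_{Q,K}$ is positive if and only if
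\begin{equation}\label{eq:ineq}
2\,Q(y)^2-1+K\tau Y^m\ \geq\ 0
\end{equation}
for all $0<|\theta|\leq\pi$ and all $x\in X_\theta^d$. Here $y_j=\theta^2x_j^2/\tau$ and $Y=1+y_1+\dots+y_d$.

Suppose that $Q(o_1^2,\dots,o_d^2)=0$. By Lemma \ref{lem:landau} we can let $\theta\to0+$ and $x_j\to o_j$. For any fixed $K$, the left side of \eqref{eq:ineq} then tends to $-1$.

Suppose instead that $Q$ has no such zero. Given $\theta$ and $x$, let $o_j\in\mathcal O$ be nearest to $\sqrt{y_j}$. We have $1\leq|\theta|/\sqrt\tau\leq\pi/2$ and $|\theta|/\sqrt\tau=1+O(\theta^2)$. So Lemma \ref{lem:landau} gives $|\sqrt{y_j}-o_j|=O(\tau^{1/8}Y)$. This distance is also at most $1$. Hence $o_j^2=O(Y)$ and $|y_j-o_j^2|=O(\tau^{1/8}Y^2)$. Since $Q(o_1^2,\dots,o_d^2)^2\geq1$, the mean value theorem yields
\[
2\,Q(y)^2-1\ \geq\ 1-C_Q\,\tau^{1/8}Y^{2D+1}
\]
with a constant $C_Q>0$ depending only on $Q$. Thus $\tau Y^m\geq C_Q^{-8}$ whenever $2Q(y)^2-1<0$. Since $2Q(y)^2-1\geq-1$, inequality \eqref{eq:ineq} holds for $K\geq C_Q^8$.
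\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:integer}]
By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat}, there is an $n$ such that the set of nonconstant polynomials in $\Z[X_1,\dots,X_n]$ with no zero in nonnegative integers is not recursively enumerable. By Gauss's three squares theorem, the sums of three odd squares are exactly the numbers $8X+3$ with $X$ a nonnegative integer. Substitute $(y+y'+y''-3)/8$ for each variable and clear denominators. We see that for $d=3n$, the set of nonconstant $Q$ with no zero in odd squares is not recursively enumerable. By Proposition \ref{prop:dioph}, neither is the set of positive elements of $\Z[H_d]$.

Let $\mathcal C$ be the set of self-adjoint $a\in\Z[H_d]$ such that $c^*a^kc\in\Sigma(H_d)$ for some $c\neq0$ and some odd $k$. The group $H_d$ is amenable and $\C[H_d]$ is a domain, so all elements of $\mathcal C$ are positive by Lemma \ref{lem:dense}. Fix $a$, the exponent $k$, the number of squares, and a finite set containing all supports. The existence of such an identity is then a first-order sentence over $\R$ with integer coefficients, which is decidable by Tarski's theorem. So $\mathcal C$ is recursively enumerable, and therefore some positive element lies outside $\mathcal C$.
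\end{proof}

\section{Further remarks and questions}

In the proof of Theorem \ref{thm:heis}, amenability of $\Gamma$ served only to show that $\sigma(c)$ has dense range. For sofic groups, Jaikin-Zapirain \cite{JZ} proved that the von Neumann rank of an element of $K[\Gamma]$ does not depend on the embedding of the field $K$ into $\C$. Hence Theorem \ref{thm:heis} also holds for sofic groups containing $H$, such as $\mathrm{SL}_3(\Z)$, provided that the denominator is required to have dense range in $\ell^2(\Gamma)$.

Our method needs a Heisenberg subgroup. It says nothing about $\Z^2\rtimes_A\Z$ with $A\in\mathrm{SL}_2(\Z)$ hyperbolic.

\begin{problem}
Does Theorem \ref{thm:main} hold for all virtually polycyclic groups?
\end{problem}

The proof of Theorem \ref{thm:integer} does not exhibit the element $a$, and it needs $d$ to be large.

\begin{problem}
Is there a positive $a\in\Z[H]$ such that $c^*ac\notin\Sigma(H)$ for all nonzero $c\in\C[H]$?
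\end{problem}

\begin{thebibliography}{99}

\bibitem{Artin} E. Artin, \emph{\"Uber die Zerlegung definiter Funktionen in Quadrate}, Abh. Math. Sem. Univ. Hamburg 5 (1927), 100--115.

\bibitem{BHV} B. Bekka, P. de la Harpe and A. Valette, \emph{Kazhdan's Property (T)}, Cambridge University Press, 2008.

\bibitem{Bel} J. Bellissard, \emph{Lipshitz continuity of gap boundaries for Hofstadter-like spectra}, Comm. Math. Phys. 160 (1994), 599--613.

\bibitem{Cham} W. G. Chambers, \emph{Linear-network model for magnetic breakdown in two dimensions}, Phys. Rev. 140 (1965), A135--A143.

\bibitem{Elek} G. Elek, \emph{On the analytic zero divisor conjecture of Linnell}, Bull. London Math. Soc. 35 (2003), 236--238.

\bibitem{HN} H. Hatami and S. Norine, \emph{Undecidability of linear inequalities in graph homomorphism densities}, J. Amer. Math. Soc. 24 (2011), 547--565.

\bibitem{HS} B. Helffer and J. Sj\"ostrand, \emph{Analyse semi-classique pour l'\'equation de Harper}, M\'em. Soc. Math. France 34 (1988).

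\bibitem{JZ} A. Jaikin-Zapirain, \emph{The base change in the Atiyah and the L\"uck approximation conjectures}, Geom. Funct. Anal. 29 (2019), 464--538.

\bibitem{KU} I. Klep and T. Unger, \emph{The Procesi--Schacher conjecture and Hilbert's 17th problem for algebras with involution}, J. Algebra 324 (2010), 256--268.

\bibitem{Mat} Yu. Matiyasevich, \emph{Hilbert's Tenth Problem}, MIT Press, 1993.

\bibitem{McC} S. McCullough, \emph{Factorization of operator-valued polynomials in several non-commuting variables}, Linear Algebra Appl. 326 (2001), 193--203.

\bibitem{MSZ} A. Mehta, W. Slofstra and Y. Zhao, \emph{Positivity is undecidable in tensor products of free algebras}, preprint, 2023.

\bibitem{NT} T. Netzer and A. Thom, \emph{Real closed separation theorems and applications to group algebras}, Pacific J. Math. 263 (2013), 435--452.

\bibitem{SS} Y. Savchuk and K. Schm\"udgen, \emph{Positivstellens\"atze for algebras of matrices}, Linear Algebra Appl. 436 (2012), 758--788.

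\bibitem{Sch1} C. Scheiderer, \emph{Sums of squares of regular functions on real algebraic varieties}, Trans. Amer. Math. Soc. 352 (2000), 1039--1069.

\bibitem{Sch2} C. Scheiderer, \emph{Sums of squares on real algebraic surfaces}, Manuscripta Math. 119 (2006), 395--410.

\bibitem{Schm} K. Schm\"udgen, \emph{Noncommutative real algebraic geometry: some basic concepts and first ideas}, in: Emerging Applications of Algebraic Geometry, IMA Vol. Math. Appl. 149, Springer, 2009, 325--350.

\bibitem{Sten} G. Stengle, \emph{Integral solution of Hilbert's seventeenth problem}, Math. Ann. 246 (1979), 33--39.

\bibitem{Vol} J. Vol\v{c}i\v{c}, \emph{Hilbert's 17th problem in free skew fields}, Forum Math. Sigma (2021).

\end{thebibliography}

\end{document}
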